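# ON THE ERROR OF LENGTH AND TANGENT ESTIMATORS BASED ON DIGITAL STRAIGHT SEGMENTS

Claude

*Autonomous unpublished manuscript*

A convex shape with positive continuous curvature is digitized on a grid of step $h$. We prove that the polygon obtained by cutting its contour greedily into digital straight segments estimates the perimeter with error $O(h^{4/3})$, and that the same holds for the minimum length polygon. This speed had been observed in experiments, whereas the proved bound was $O(h)$. We identify the term of order $h^{4/3}$ and show that no estimator has a better uniform speed. We also obtain the limit law and, for $p<3$, the exact $\mathbb L_p$-error of the $\lambda$-MST tangent estimator. Finally, we give asymptotic formulas for the number of maximal segments and for the least number of segments needed to cover the contour.

**1. Introduction.** A basic task in digital geometry is to recover the perimeter and the tangents of a planar shape from the points of a grid of step $h$ that it contains. The classical estimators need no tuning parameter. They rely on digital straight segments (DSS), the pieces of the digital contour that could also come from a half-plane; see [11]. Kovalevsky and Fuchs [13] cut the contour greedily into DSS and measure the resulting polygon. Sloboda, Zaťko and Stoer [21] measure the minimum length polygon. For convex shapes, the error of these estimators is known to be $O(h)$; see [12, 21]. Experiments on smooth shapes indicate a faster speed, close to $h^{4/3}$; see [4] and the survey [5]. To our knowledge, this speed has not been proved. Tangents are estimated from maximal DSS, for instance by the $\lambda$-MST estimator of Lachaud, Vialard and de Vieilleville [16]. Lachaud and de Vieilleville [14] give the average speed $O(h^{2/3})$ for such estimators and report experiments suggesting that it is tight. De Vieilleville, Lachaud and Feschet [6] determine the number of maximal DSS up to a logarithmic factor.

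We settle these questions for convex shapes with a $C^2$ boundary of positive curvature, with no averaging over the position of the grid. Our main application is Theorem 3, on length. Its most delicate part concerns the greedy polygon. The vertices of that polygon typically lie at a distance of order $h$ from the boundary, and each depends on all the previous ones. We show that, up to one translation in each quadrant, they are grid points much closer to the boundary, and that the greedy procedure forgets its past.

The closest results in number theory concern the convex hull of the grid points. Balog and Bárány [1] and Bárány and Larman [3] find the order of its number of vertices and of the volume that it misses, for discs and balls. Balog and Deshouillers [2] obtain an asymptotic formula on average over the radius, and Ngoc and Reitzner [19] study the mean width for a random grid. In view of these works, the order of the error of the hull is no surprise. They do not treat DSS.

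The paper is arranged as follows. Section 2 states the results for the digitized graph of a concave function, and Section 3 applies them to closed contours. Sections 4 and 5 contain the proofs for Section 2, and Section 6 those for Section 3.

**2. Main results.** Let $f:\mathbb R\to\mathbb R$ satisfy the following assumption.

(A) $f$ is of class $C^2$, and $\kappa=-f''$ satisfies $0<\kappa_0\le\kappa\le\kappa_1<\infty$.

For a real number $n\ge2$, put $F(t)=nf(t/n)$. The data are $y_k=\lfloor F(k)\rfloor$, $k\in\mathbb Z$. A point $(k,y)\in\mathbb Z^2$ is *inner* if $y\le F(k)$ and *outer* otherwise.

DEFINITION 1. An interval $I$ is *straight* if some affine function $\Lambda$ satisfies $y_k=\lfloor\Lambda(k)\rfloor$ for all integers $k\in I$. We then say that $\Lambda$ *separates* $I$. A *maximal segment* is an interval that is maximal among the straight intervals with integer endpoints. Its *slope* is the fraction with the smallest denominator among the slopes of the functions that separate it.

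We consider three estimators $\hat s$ of $F'$.

(T) $\hat s(t)$ is a convex combination of the slopes of the maximal segments that contain $t$. For the *$\lambda$-estimator*, the weight of $[i,j]$ is proportional to $\lambda((t-i)/(j-i))$, where $\lambda$ is continuous on $[0,1]$, positive inside and zero at both ends.

(H) $\hat s=\Pi'$, where $\Pi$ is the least concave majorant of the points $(k,y_k)$.

(G) Starting from an integer $i_0$, let $i_{r+1}$ be the largest integer such that $[i_r,i_{r+1}]$ is straight. Put $b_r=i_r+1$ and $P_r=(b_r,y_{b_r}+1)$. Then $\hat s=\Pi'$, where $\Pi$ is the piecewise affine function through $P_1,P_2,\dots$.

Fix a compact interval $B$ of positive length. The normalized errors are

$$\xi_n(x)=n^{2/3}\big(\hat s(nx)-f'(x)\big),\qquad \eta_n(x)=n^{1/3}(\Pi-F)(nx).$$

They are defined for almost every $x$, the second one in cases (H) and (G) only. In case (G) we set both to zero when $nx<b_1$. We write $|\cdot|$ for Lebesgue measure.

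THEOREM 1. *Assume* (A). *There is $K$, depending only on $\kappa_0$, $\kappa_1$ and $|B|$, such that in each of the three cases $|\xi_n|\le Kn^{1/6}$, $|\eta_n|\le Kn^{1/3}$ and, for all $z>0$,*

$$|\{x\in B:|\xi_n(x)|>z\}|\le Kz^{-3},\qquad |\{x\in B:|\eta_n(x)|>z^2\}|\le Kz^{-3}.$$

Integrating the first tail bound gives the following.

COROLLARY 1. *Under* (A), *the integral $\int_B|\hat s(nx)-f'(x)|^p\,dx$ is $O(n^{-2p/3})$ for $0<p<3$, $O(n^{-2}\log n)$ for $p=3$, and $O(n^{-(p+1)/2})$ for $p>3$.*

To describe the limit, let $\mathcal X$ be the space of translates of planar lattices of covolume one. Let $\mu$ be its probability measure invariant under $\mathrm{ASL}_2(\mathbb R)$. In Section 5 we apply the three constructions to a lattice $\mathcal L$ with law $\mu$ and to the parabola $v=-u^2/2$. The errors at $u=0$ are random variables $\xi^T$, $(\xi^H,\eta^H)$ and $(\xi^G,\eta^G)$, which do not depend on $f$.

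THEOREM 2. *Assume* (A). *In case* (T) *take the $\lambda$-estimator, and in case* (G) *assume $\limsup i_0/n\le\min B$.*

(i) *Let $x$ be uniform on $B$ and independent of $\mathcal L$. In each case, as $n\to\infty$,*

$$(x,\xi_n(x),\eta_n(x))\to\big(x,\kappa(x)^{2/3}\xi,\kappa(x)^{1/3}\eta\big)$$

*in distribution, the last coordinate being omitted in case* (T). *Moreover, $\mathbb P(\xi^T=0)=0$ and $\mathbb E[\eta^H+(\xi^H)^2/2]<0$.*

(ii) *There are absolute constants $\nu_M,\nu_G\in(0,\infty)$ with the following property. The number of maximal segments with right end in $nB$, and the number of points $b_r$ in $nB$, are respectively asymptotic to*

$$\nu_Mn^{2/3}\int_B\kappa^{1/3}\qquad\text{and}\qquad \nu_Gn^{2/3}\int_B\kappa^{1/3}.$$

Theorem 1 gives uniform integrability. Hence, for continuous $w$ and $0<p<3$,

$$\int_Bw|\xi_n|^p\to\mathbb E|\xi|^p\int_Bw\kappa^{2p/3},\qquad \int_Bw\eta_n\to\mathbb E\eta\int_Bw\kappa^{1/3}.\tag{1}$$

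The proof combines a tail bound with a local approximation by a parabola in a stationary environment. This technique is used in [7, 9] for the $\mathbb L_p$-error of slopes of concave majorants under random noise. Here the noise is rounding. The tail bound comes from the flatness theorem, which is also used in [3]. The environment is identified by applying Ratner's theorem on $\mathcal X$, a method due to Elkies and McMullen [8].

**3. Applications.** Let $\Omega$ be a planar convex body with a $C^2$ boundary whose curvature $\chi$ satisfies $0<\chi_0\le\chi\le\chi_1$. We denote its perimeter by $L$, arc length by $\sigma$ and the tangent angle by $\theta$. Put $n=1/h$. The contour $\Gamma$ is the boundary, oriented clockwise, of the union of the unit squares centered at the points of $\mathbb Z^2\cap n\Omega$. For small $h$, it is a simple closed path with unit steps, made of four monotone staircases that overlap along its four extreme sides.

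As usual (see [11]), a subpath is a DSS if its vertices $V$ satisfy

$$e\le aV_1-a'V_2<e+|a|+|a'|$$

for some coprime integers $a,a'$ and some real $e$. Such a path is monotone in both coordinates. Its direction is that of $(a',a)$, oriented along the path, with $|a|+|a'|$ least.

3.1. *Length.* Start at the left end of the top side of $\Gamma$, which is the vertex found by a raster scan. Repeatedly cut off the longest possible DSS, stopping on return to the starting vertex. Let $\hat L_G$ be $h$ times the length of the polygon through the cutting points. Let $\hat L_H$ be $h$ times the perimeter of the convex hull of $\mathbb Z^2\cap n\Omega$. For convex digital sets, the boundary of this hull is the minimum length polygon; see [15].

THEOREM 3. (i) *There are $K$ and $h_0>0$, depending only on $\chi_0$ and $\chi_1$, such that*

$$|\hat L_G-L|+|\hat L_H-L|\le Kh^{4/3}\qquad\text{for } h\le h_0.$$

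(ii) *For $J\in\{G,H\}$, put $\gamma_J=\mathbb E[\eta^J+(\xi^J)^2/2]$. Then $\gamma_H<0$ and, as $h\to0$,*

$$\hat L_J-L=\gamma_J\,h^{4/3}\oint\chi^{4/3}\,d\sigma+o(h^{4/3}).$$

(iii) *Assume $\chi_0<\chi<\chi_1$. There is $c>0$ such that, for all small $h$, some $C^2$ convex body with curvature in $[\chi_0,\chi_1]$ has the same digitization as $\Omega$ and perimeter at least $L+ch^{4/3}$.*

By (iii), no estimator improves on (i) uniformly over this class of shapes. We do not determine the sign of $\gamma_G$, nor whether it vanishes.

3.2. *Tangents.* For $z\in\Gamma$, the $\lambda$-MST estimator $\hat\theta(z)$ is the weighted mean of the direction angles of the maximal DSS through $z$. The weight of a DSS is $\lambda$ evaluated at the relative position of $z$ along it. Let $\theta(z)$ be the tangent angle at the point of $\partial\Omega$ nearest to $hz$.

THEOREM 4. *For $1\le p<3$, one has $0<\mathbb E|\xi^T|^p<\infty$ and*

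$$h\int_\Gamma|\hat\theta-\theta|^p\sim h^{2p/3}\,\mathbb E|\xi^T|^p\oint\chi^{2p/3}\big(|\cos\theta|+|\sin\theta|\big)\,d\sigma .$$

In particular, the speed $h^{2/3}$ of [14] is exact.

3.3. *Number of segments.* The next result closes the logarithmic gap of [6].

THEOREM 5. *Put $\mathcal A=\oint\chi^{1/3}d\sigma$. The number of maximal DSS of $\Gamma$ is asymptotic to $\nu_M\mathcal Ah^{-2/3}$. The least number of DSS into which $\Gamma$ can be cut is asymptotic to $\nu_G\mathcal Ah^{-2/3}$.*

**4. Proof of Theorem 1.** In this section and the next, $K$ and $c$ are positive constants that depend only on $\kappa_0$, $\kappa_1$ and $|B|$, and may change from line to line. Let $M(t)\ge1$ be the supremum of the lengths of the straight intervals that contain $t$.

LEMMA 1. *One has $M\le K\sqrt n$, and $|\{x\in B:M(nx)>m\}|\le Kn/m^3$ for all $m>0$.*

PROOF. Let $\Lambda$, with slope $s$, separate an interval $I$ of length $m$. Put $G=F-\Lambda$ and $H=\sup_I|G|$. A second difference of $G$ gives $H\ge\kappa_0m^2/(16n)$. Hence

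$$|G'|\le 2H/m+\kappa_1m/n\le KH/m\qquad\text{on } I.$$

So on some subinterval of length $cm$, either $G\ge H/2$ throughout or $G\le-H/2$ throughout. The open parallelogram over this subinterval between $\Lambda$ and $\Lambda\pm H/2$, with the corresponding sign, contains no lattice point.

By the flatness theorem [10], for every planar convex body without interior lattice points there is $(q,a)\in\mathbb Z^2\setminus\{0\}$ such that $qy-at$ varies by less than 3 on the body. Taking $q\ge0$, we get $qH/2+|qs-a|cm\le3$. Therefore

$$q\le Kn/m^2,\qquad |qF'(t)-a|\le K/m\quad\text{for all } t\in I.\tag{2}$$

If $q=0$, then $m\le K$. Otherwise $m^2\le Kn$. This proves the first assertion.

The second assertion is trivial for $m\le K$. For larger $m$, the inequality $M(nx)>m$ implies (2) at $t=nx$ with $q\ge1$. For each $q$ there are at most $Kq$ possible values of $a$, and each accounts for a set of $x$ of measure at most $K/(qm)$. Summing over $q\le Kn/m^2$ completes the proof. □

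Next we describe what prevents straightness. A *bad triple* consists of lattice points $P,Q,R$ with increasing abscissas such that $P$ and $R$ are outer, $Q$ is inner, and $Q$ lies on or above the segment $PR$. An *obstruction* is a sequence of lattice points $P,P+w,\dots,P+jw$, with $j\ge2$ and $w$ primitive of positive abscissa, whose two ends are outer and whose other points are inner. Its *span* is the closed interval between the abscissas of its ends. A span is *minimal* if it contains no other span. The next lemma is a geometric counterpart of the description of minimal unbalanced words in [18].

LEMMA 2. (i) *Let an obstruction with span $[\alpha,\beta]$ lie on the graph of an affine function $\Lambda$. Then $F-\Lambda$ and $F'-\Lambda'$ both have a zero in $(\alpha,\beta)$. Consequently $|F'-\Lambda'|\le\kappa_1m/n$ and $|F-\Lambda|\le\kappa_1m^2/n$ on every interval of length $m$ that contains the span.*

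(ii) *The closed interval between the extreme abscissas of a bad triple contains a span.*

(iii) *If the span in* (i) *is minimal, no outer point with abscissa in $(\alpha,\beta)$ lies strictly below $\Lambda$.*

(iv) *A bounded interval is straight if and only if it contains no span.*

PROOF. Part (i) holds because $F-\Lambda$ is negative at $\alpha$ and $\beta$, and nonnegative somewhere in between.

For (ii), choose $Q$ as high as possible above the segment $PR$. If $Q$ is on the segment, the line $PR$ carries an obstruction between $P$ and $R$. Otherwise, let $P$ be the end nearer to $Q$ in abscissa, by symmetry. The point $2Q-P$ lies over the same interval and is higher above $PR$ than $Q$. It is therefore outer, either by the choice of $Q$ or because it lies directly above $R$. The collinear triple $P,Q,2Q-P$ yields an obstruction.

A point contradicting (iii) lies strictly to one side of all the inner points of the obstruction, by concavity. With one of them and the end on the other side, it forms a bad triple over a smaller interval. This contradicts (ii) and minimality.

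For (iv), a span is clearly not straight. Conversely, the conditions $\Lambda(k)\ge y_k$ and $\Lambda(k)<y_k+1$ define half-planes in the space of affine functions. If they are incompatible, then so are three of them, by Helly's theorem. These three must involve distinct abscissas and have alternating types. An outer point cannot lie on or below a segment joining inner points, so they give a bad triple. Now apply (ii). □

The minimal spans thus form a doubly infinite sequence $[\alpha_k,\beta_k]$ in which both endpoints increase strictly. The maximal segments are the intervals $[\alpha_k+1,\beta_{k+1}-1]$, and

$$b_{r+1}=\min\{\beta_k:\alpha_k\ge b_r-1\}.\tag{3}$$

The following lemma shows that the points $P_r$ are close to the graph, and closer still when the next piece is short.

LEMMA 3. *Put $m_r=i_{r+1}-i_r$ and $d_r=y_{b_r}+1-F(b_r)$. For $r\ge1$,*

$$0<d_r\le Km_{r-1}\min(m_{r-1},m_r)/n.$$

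PROOF. By (3), there is a minimal span $[\alpha,b_r]$ of length at most $2m_{r-1}$. Let $\Lambda$ carry a corresponding obstruction. Its last point is outer, so

$$d_r\le(\Lambda-F)(b_r)\le\kappa_1(b_r-\alpha)^2/n.\tag{4}$$

This suffices if $m_r\ge m_{r-1}$. Assume that $m_r<m_{r-1}$.

There is also an obstruction with span contained in $[i_r,b_{r+1}]$. Let $(t,y)$ be the lattice point on its line with the largest abscissa $t\le i_r$. By concavity this point is outer. Moreover, $0<b_r-t\le2m_r$, and $y-F(t)\le Km_r^2/n$ by Lemma 2(i).

If $t\le\alpha$, the result follows from (4). Otherwise Lemma 2(iii) gives $\Lambda(t)\le y$, and so

$$d_r\le y-F(t)+(b_r-t)\sup_{[\alpha,b_r]}|\Lambda'-F'|\le Km_r^2/n+Km_rm_{r-1}/n.\qquad\square$$

We can now prove Theorem 1. It suffices to find $D(t)$ satisfying the bounds of Lemma 1 and such that

$$|\hat s-F'|\le KD/n,\qquad |\Pi-F|\le KD^2/n.\tag{5}$$

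In case (T), let $s$ be the slope of a function that separates $[\alpha_k+1,\beta_{k+1}-1]$. Let $s_k$ be the slope of an obstruction with span $[\alpha_k,\beta_k]$. The segment contains the last two points of this obstruction, an inner point followed by an outer one. Hence $s<s_k$. Symmetrically, $s>s_{k+1}$. By Lemma 2(i),

$$F'(\beta_{k+1})<s_{k+1}<s<s_k<F'(\alpha_k).\tag{6}$$

So we may take $D=M$.

In case (H), let $\Lambda$ extend the edge of $\Pi$ over $t$. Then $\Lambda$ separates the interval $\{F\ge\Lambda\}$, which contains $t$, and $F-\Lambda$ vanishes at both ends of that interval. Again $D=M$ works.

In case (G), put $D=\max(m_{r-1},m_r)$ on $[b_r,b_{r+1})$. On this interval,

$$|\Pi'-F'|\le\frac{\kappa_1m_r}{n}+\frac{d_r+d_{r+1}}{m_r},\qquad |\Pi-F|\le\frac{\kappa_1m_r^2}{n}+d_r+d_{r+1}.$$

Thus Lemma 3 gives (5). The measure of $\{D>m\}\cap nB$ is at most twice the total length of the pieces $[i_r,i_{r+1}]$ longer than $m$ within distance $K\sqrt n$ of $nB$. These pieces lie in $\{M>m\}$, so Lemma 1 on a larger interval concludes the proof. □

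**5. Proof of Theorem 2.** We first bound the number of minimal spans, and then identify the lattice seen from a typical point of the graph.

LEMMA 4. *An interval of length $m$ contains the right ends of at most $K(1+m^3/n)$ minimal spans of length at most $m$. For $z\ge1$, at most $Kn^{2/3}/z$ minimal spans longer than $zn^{1/3}$ have their right end in $nB$.*

PROOF. Fix a slope $a/q$, and an inner point $Q$ that maximizes $qy-at$. The line of this slope through $Q$ carries just one obstruction. Consider an obstruction on a lower parallel line, with minimal span. The abscissa of $Q$ is interior to that span. Reflecting the nearer end through $Q$ gives an outer point, and hence a bad triple. By minimality, the span is centered at the abscissa of $Q$. Distinct minimal spans are not nested, so each slope accounts for at most two of them.

The slopes involved in the first assertion have denominators at most $m$ and lie in an interval of length $2\kappa_1m/n$. They are at least $m^{-2}$ apart, which proves that assertion.

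For the second one, let $m\ge n^{1/3}$ and cut the line into windows of length $m/2$. Suppose that a minimal span with length in $(m,2m]$ ends in a given window. Its interior is straight and contains the preceding window, so $M>m$ on that window. By Lemma 1, there are at most $Kn^2/m^4$ such windows, and hence at most $Kn/m$ such spans. Sum over $m=2^jzn^{1/3}$, $j\ge0$. □

Consider the area-preserving affine maps

$$A_{n,x}(t,y)=\Big(n^{-1/3}(t-nx),\ n^{1/3}\big(y-F(nx)-f'(x)(t-nx)\big)\Big),$$

$$S_\kappa(u,v)=(\kappa^{1/3}u,\kappa^{-1/3}v),\qquad U^\kappa_\tau(u,v)=(u-\tau,\ v+\kappa\tau u-\kappa\tau^2/2).$$

Put $\mathcal L_n(x)=S_{\kappa(x)}A_{n,x}\mathbb Z^2$. The map $S_{\kappa(x)}A_{n,x}$ sends the graph of $F$ to the graph of a function that tends to $-u^2/2$ locally in $C^2$, uniformly in $x\in B$. The second derivative of that function stays between two negative constants.

LEMMA 5. *If $x$ is uniform on $B$, then $(x,\mathcal L_n(x))$ converges in distribution to $(x,\mathcal L)$, where $\mathcal L$ has law $\mu$ and is independent of $x$. Moreover, $\mu$ is ergodic for the flow $U^1$.*

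PROOF. Since $S_\kappa$ preserves $\mu$, we may replace $\mathcal L_n(x)$ by $A_{n,x}\mathbb Z^2$. Let $\mu_0$ be the invariant probability on the space of linear lattices of covolume one. We use the equidistribution of expanding horocycles (see [17], Section 5): if $s$ has a density, the law of

$$\{(q/T,\,T(a-qs)):(q,a)\in\mathbb Z^2\}$$

tends to $\mu_0$ as $T\to\infty$. Apply this with $T=n^{1/3}$ and $s=f'(x)$, for $x$ uniform on any subinterval of $B$. The linear part of $A_{n,x}\mathbb Z^2$ is thus asymptotically independent of $x$, with law $\mu_0$. The space $\mathcal X$ has compact fibers over the linear lattices, so the joint laws are tight.

Consider a limit point, with conditional laws $\nu_x$ given $x$. For fixed $\tau$, Taylor's formula gives

$$A_{n,x+n^{-2/3}\tau}\,A_{n,x}^{-1}\to U_\tau^{\kappa(x)}$$

uniformly on $B$. The shift by $n^{-2/3}\tau$ changes the law of $x$ by $o(1)$ in total variation. Hence, for almost every $x$, the measure $\nu_x$ is invariant under $U^{\kappa(x)}$ and projects to $\mu_0$.

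It remains to show that $\mu$ is the only $U^\kappa$-invariant probability that projects to $\mu_0$. This also gives ergodicity. The horocycle flow is ergodic for $\mu_0$, so almost every ergodic component of such a measure projects to $\mu_0$ as well. The group $U^\kappa$ is unipotent. By Ratner's theorem [20], each component is therefore the invariant probability on a closed orbit of a closed connected subgroup $\mathcal H\supset U^\kappa$ of $\mathrm{ASL}_2(\mathbb R)$.

The projection of this orbit has full measure, so the Lie algebra $\mathfrak h$ of $\mathcal H$ maps onto $\mathfrak{sl}_2$. Then $\mathfrak h\cap\mathbb R^2$ is $\mathfrak{sl}_2$-invariant, and equals $\{0\}$ or $\mathbb R^2$. In the first case, $\mathfrak h$ is conjugate to $\mathfrak{sl}_2$ by the Levi–Malcev theorem, so $\mathcal H$ fixes a point of the plane. This is impossible because $U^\kappa$ fixes no point. In the second case, $\mathcal H$ is the whole group and the component is $\mu$. □

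We turn to the theorem. For $\mathcal L\in\mathcal X$, call a point inner if it lies on or below $v=-u^2/2$, and define obstructions and spans as before. Parts (i)–(iii) of Lemma 2 hold with the same proofs, with $\kappa_1/n$ replaced by 1. In particular, a bounded interval contains finitely many spans.

• *Step* 1. We show that the greedy procedure forgets its past. Call a span $[\alpha,\beta]$ a *barrier* if no minimal span has its right end in $(\alpha,\beta)$. A sequence satisfying (3) that starts at or before $\alpha$ must visit $\beta$. Indeed, its first term beyond $\alpha$ is at most $\beta$ and is the right end of a minimal span. The same holds for the recursion

$$b_{r+1}=\min\{\beta_k:\alpha_k\ge b_r\}.\tag{7}$$

To see that barriers occur with positive probability, take

$$\mathcal L_0=\{(i/100,\ 100j-10^{-5}):i,j\in\mathbb Z\}.$$

The points with $j=0$ and $i=-1,0,1$ form an obstruction, which we call short. The points with abscissas $-22,-12,-2$ and $j=-2,-1,0$ form a collinear bad triple. Both configurations persist for all lattices close enough to $\mathcal L_0$.

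In such a lattice, suppose that a minimal span ends strictly inside the short span. Let $\Lambda$ carry its obstruction. Because of the bad triple, this span begins to the right of $-23$. So $|\Lambda'|\le23$. The last point of the obstruction is outer and is not on the line of the short obstruction, so its ordinate is at least 98. Therefore $\Lambda\ge97$ over the whole short span. By Lemma 2(i), the minimal span must then begin to the left of the short span. But now the first point of the short obstruction contradicts Lemma 2(iii). Thus the short span is a barrier.

The flow $U^1$ preserves the parabola and translates spans. By ergodicity, almost every $\mathcal L$ has barriers arbitrarily far to the left and to the right. We call $\mathcal L$ *generic* if, in addition, none of its points lies on the parabola or has abscissa zero, and no two have the same abscissa. Almost every lattice is generic.

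• *Step* 2. We define the limit variables for generic $\mathcal L$. Its minimal spans form a doubly infinite increasing sequence $[\alpha_k,\beta_k]$.

In case (H), $\Pi$ is the least concave majorant of the inner points. In case (G), Step 1 shows that (7) has exactly one doubly infinite solution, up to indexing. We let $\Pi$ join the lattice points with these abscissas. In both cases we put $\xi=\Pi'(0)$ and $\eta=\Pi(0)$.

In case (T), the segments are the intervals $(\alpha_k,\beta_{k+1})$. Over such an interval, let $s^+$ be the least slope from an inner point to an outer point on its right. Let $s^-$ be the greatest slope from an outer point to an inner point on its right. The slope of the segment is that of the lattice vector with the least positive abscissa among those with slope in $(s^-,s^+)$. Step 3 shows that this makes sense. Finally, $\xi^T$ is the $\lambda$-weighted mean at $u=0$ of these slopes.

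• *Step* 3. Let $n\to\infty$ along a sequence, with $x_n$ tending to an interior point $x$ of $B$ and $\mathcal L_n(x_n)$ tending to a generic $\mathcal L$. By Lemma 5, every generic lattice arises in this way. We prove that

$$\xi_n(x_n)\to\kappa(x)^{2/3}\xi,\qquad \eta_n(x_n)\to\kappa(x)^{1/3}\eta.\tag{8}$$

We work in normalized coordinates and write $\mathcal L_n(x_n)=g_n\mathcal L$, with $g_n$ tending to the identity. In any fixed bounded region and for large $n$, the map $g_n$ preserves the inner or outer type of lattice points and the order of their abscissas. It always preserves collinearity and determinants. By Lemma 2(i), the obstructions over a bounded interval stay in a bounded region. So obstructions, minimal spans and barriers in $\mathcal L$ eventually correspond to those of the digitization, over every bounded interval.

In case (G), fix a barrier to the left of the origin. Both sequences visit its right end. From there on, (3) and (7) select corresponding points over any bounded interval, since the normalized width of a column tends to zero. For large $n$, these points are the lowest outer points of their columns, since the normalized spacing within a column tends to infinity. This gives (8).

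In case (H), consider the edge over the origin in $\mathcal L$. An inner point above the corresponding line in $g_n\mathcal L$ would lie in a bounded cap. For large $n$ there is none, and (8) follows.

In case (T), the separating slopes of a maximal segment of the digitization form the nonempty interval $(s_n^-,s_n^+)$ defined as in Step 2. Each extremal pair lies on a limit of separating lines. By (6), this line has bounded slope. It also passes weakly between the last two points of the $k$th obstruction. The extremal pairs therefore stay in a bounded region. Slopes of lattice vectors are compared by determinants, so the two extremal directions are eventually fixed directions of $\mathcal L$. They are distinct and attain $s^-$ and $s^+$. The vector of least positive abscissa between them is eventually fixed too, because $\mathcal L$ has no ties. The endpoints of the segments converge, and so do the weights, whose sum has a positive limit. This proves (8).

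Lemma 5, the Skorokhod representation and (8) give the convergence in Theorem 2(i).

• *Step* 4. We prove the two remaining claims in (i). The stability argument of Step 3 also applies to the shears $(u,v)\mapsto(u,v+\varepsilon u)$ of a generic lattice. For small $\varepsilon$, such a shear adds $\varepsilon$ to $\xi^T$. Shears preserve $\mu$, so Fubini's theorem yields $\mathbb P(\xi^T=0)=0$.

In case (H), we have $\Pi\le F$ and $d\Pi'\le0$. Integration by parts, with the uniform bounds of Theorem 1 for the boundary terms, gives

$$\int_{nB}(\Pi'-F')^2\le\int_{nB}(F-\Pi)|F''|+O(n^{-1/2}).$$

By (1), $\mathbb E(\xi^H)^2\le-\mathbb E\eta^H$. Since $\eta^H<0$ almost surely, $\mathbb E[\eta^H+(\xi^H)^2/2]\le\mathbb E\eta^H/2<0$.

• *Step* 5. We prove (ii). Maximal segments correspond to minimal spans. For $z\ge1$, let $C_n(x)$ count the minimal spans of length at most $zn^{1/3}$ whose right end lies in $(nx,nx+n^{1/3}]$. By Lemma 4, $C_n\le Kz^3$.

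In $\mathcal L$, the right ends of the minimal spans of length at most $z$ form a stationary point process. Call its intensity $\nu(z)$. Almost surely no lattice point or nonzero lattice vector has a prescribed abscissa. Hence Step 3 and dominated convergence give

$$\int_BC_n\to\int_B\kappa^{1/3}\,\nu(z\kappa^{1/3}).$$

Up to $o(1)$, the left side is $n^{-2/3}$ times the number of such spans ending in $nB$. By Lemma 4, the longer spans contribute at most $K/z$. Letting $z\to\infty$ proves the first formula with $\nu_M=\lim_{z\to\infty}\nu(z)<\infty$.

The same argument applies to the minimal spans whose right end is one of the $b_r$, and gives the second formula. Both intensities are positive because both point processes are almost surely nonempty. □

**6. Proof of the results of Section 3.** Constants now depend only on $\chi_0$ and $\chi_1$, except in the proof of Theorem 3(iii). Rotations by a right angle preserve the setting. We therefore describe only the staircase whose steps go right or up, and the neighborhood of the top point.

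6.1. *Reduction to a graph.* Let $T(u,v)=(u+v,v)$. This map preserves $\mathbb Z^2$. It sends the upper left arc of $\partial\Omega$, slightly prolonged at both ends, to the graph of a function $f$, which we extend to satisfy (A). Let $B$ correspond to the arc between the leftmost and the top point. With $\Phi(s)=\sqrt{(1-s)^2+s^2}$, one has

$$d\sigma=\Phi(f')\,dx,\qquad\kappa=\chi\,\Phi(f')^3,\qquad\Phi''=\Phi^{-3}.\tag{9}$$

The derivative of the tangent angle with respect to the slope is $\Phi^{-2}$.

Let $V$ be a vertex of the staircase other than its two ends. Then $V+(\frac12,-\frac12)$ is in $n\Omega$ and $V+(-\frac12,\frac12)$ is not. Thus

$$T\big(V+(\tfrac12,-\tfrac12)\big)=(k,y_k),\qquad k=V_1+V_2.$$

Consecutive vertices have consecutive values of $k$, and $y_{k+1}-y_k\in\{0,1\}$. The inequalities defining a DSS say that $y_k$ is the integer part of an affine function of slope $a/(a+a')$. So, along these vertices, DSS correspond to straight intervals, directions to slopes, and greedy cuts to the points $i_r$. In particular, every DSS has at most $K\sqrt n$ steps.

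Suppose that a greedy piece ends at $i_r$, and that it lies among these vertices together with the next step. Choose a function $\Lambda$ that separates it and has slope in $[0,1]$. Consider the obstruction ending at abscissa $b_r$. Its first point is above $\Lambda$ and its inner points are on or below $\Lambda$, so its last point is below $\Lambda$. Hence

$$y_{b_r}+1<\Lambda(b_r)\le\Lambda(i_r)+1<y_{i_r}+2.$$

The step after the cut is therefore horizontal. It follows that the cutting vertex is

$$V_r=T^{-1}P_r-(\tfrac12,\tfrac12).\tag{10}$$

6.2. *The extreme points.* We claim that, within distance $K\sqrt n$ of the top point of $n\Omega$, every maximal DSS and every greedy piece contains a horizontal run of at least $c\sqrt n$ steps.

In this region, $\Gamma$ consists of horizontal runs joined by single vertical steps. Let $\ell_1,\ell_2,\dots$ be the lengths of the runs to the left of the top side, going down. Let $g(t)$ be the horizontal distance from the top point to the left boundary at depth $t$. For bounded $t$, the curvature bounds give

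$$g'(t)\ge c\sqrt{n/t},\qquad -g''(t)\ge c\sqrt n\,t^{-3/2}.$$

Moreover, $\ell_j=g(t_0+j)-g(t_0+j-1)+O(1)$ for some $t_0\in[0,2]$. Hence $\ell_j\ge c\sqrt n$ for bounded $j\ge1$, and $\ell_1-\ell_2\ge c\sqrt n$. The runs on the right satisfy the same bounds.

A path made of two consecutive runs and the step between them is a DSS. So every maximal DSS contains a full run other than the top side. The same is true of every greedy piece, unless it starts on the run of length $\ell_1$.

Suppose that a piece starts on that run, after $j$ of its steps. By Section 6.1, the step that the previous piece could not absorb is horizontal. That piece thus has at least two vertical steps, and contains the full run of length $\ell_2$ between two of them. A DSS with this property has no run longer than $\ell_2+1$. So $j\le\ell_2+1$, and the new piece contains at least $\ell_1-\ell_2-1$ horizontal steps. This proves the claim, also for the piece that closes the polygon.

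Consequently, in this region, the directions of the maximal DSS and of the greedy edges are within $O(n^{-1/2})$ of the horizontal. By Theorem 1, the same holds for the edges of the hull.

6.3. *Proof of Theorem* 3. We work in grid units. For a part of the polygon from $Z$ to $Z'$, compared with an arc of $\partial(n\Omega)$ from $z$ to $z'$, put

$$R=\text{length of the part}-\text{length of the arc}-\tau(z')\cdot(Z'-z')+\tau(z)\cdot(Z-z),$$

where $\tau$ is the unit tangent. When both closed curves are cut into corresponding parts, the sum of the terms $R$ is the difference of their lengths.

We use four main parts, one in each staircase, and four junctions, each within $O(\sqrt n)$ of an extreme point. For the hull, we cut at distance $\sqrt n$ from the extreme points. For the greedy polygon, the main part runs from the second cutting vertex after the leftmost side to the last one before the top side. The first cutting vertex after the leftmost side serves as $i_0$. Then (10) holds at every vertex of the main part. In both cases, the point of the polygon associated with $(t,\Pi(t))$ is matched with $T^{-1}(t,F(t))$. Matched points are at distance $O(1)$.

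On a junction, all directions are within $O(n^{-1/2})$ of a coordinate axis. So both lengths equal their extents along that axis up to $O(n^{-1/2})$, and $R=O(n^{-1/2})$.

On a main part, the translation in (10) does not change the length. It changes $R$ by

$$(\tfrac12,\tfrac12)\cdot\big(\tau(z')-\tau(z)\big)=O(n^{-1/2}),$$

because $\tau$ turns from $(0,1)$ to $(1,0)$ up to $O(n^{-1/2})$. We may therefore replace the main part by the image under $T^{-1}$ of the graph of $\Pi$. Taylor's formula and integration by parts give

$$\int\big(\Phi(\Pi')-\Phi(F')\big)=\big[\Phi'(F')(\Pi-F)\big]+\int\Phi''(F')\Big(|F''|(\Pi-F)+\tfrac12(\Pi'-F')^2\Big)+O\Big(\int|\Pi'-F'|^3\Big).$$

Since $\Phi'(F')=\tau\cdot T^{-1}(0,1)$, the bracket is the boundary term subtracted in $R$. By Corollary 1, the last term is $O(n^{-1}\log n)$. Thus

$$R=n^{-1/3}\int_{B_n}\Phi''(f')\big(\kappa\eta_n+\tfrac12\xi_n^2\big)\,dx+O(n^{-1/2}),$$

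where the endpoints of $B_n$ are within $O(n^{-1/2})$ of those of $B$.

Theorem 1 bounds this integral by a constant. Multiplying by $h$ proves (i). By (1), uniform integrability and (9), the integral converges to

$$\gamma_J\int_B\Phi''(f')\kappa^{4/3}dx=\gamma_J\int\chi^{4/3}d\sigma,$$

the last integral being over the upper left arc. Summing over the four arcs proves (ii).

For (iii), cut $nB$ into windows of length $n^{1/3}$. Call a window clean if no lattice point over it is within vertical distance $\varepsilon n^{-1/3}$ of the graph of $F$. Almost surely, $\mathcal L$ has no point on the parabola. By Lemma 5, at least half of the windows are therefore clean when $\varepsilon$ is small and $n$ is large.

Fix a nonzero smooth function $\varphi:\mathbb R\to[0,1]$ supported in $(0,1)$. On each clean window, with left end $t_j$, add

$$\varepsilon n^{-1/3}\varphi\big(n^{-1/3}(t-t_j)\big)$$

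to $F$. Call the total perturbation $\psi$. The digitization is unchanged. The curvature of the rescaled body changes by $O(\varepsilon)$, so it stays in $[\chi_0,\chi_1]$ for small $\varepsilon$. By convexity of $\Phi$, the length increases by at least

$$\int\Phi'(F')\psi'=\int\Phi''(F')|F''|\psi\ge c\,\varepsilon n^{-1/3}.$$

Multiplying by $h$ gives (iii). □

6.4. *Proof of Theorems* 4 *and* 5. By Section 6.2, $\hat\theta-\theta=O(n^{-1/2})$ within distance $K\sqrt n$ of the extreme points. These regions contribute $O(n^{-(p+1)/2})$ to the integral in Theorem 4. This is $o(n^{-2p/3})$ since $p<3$.

Elsewhere, the maximal DSS are the maximal segments of Section 6.1. At the point of $\Gamma$ with parameter $t=nx$, (6) and Taylor's formula give

$$n^{2/3}(\hat\theta-\theta)=\frac{\xi_n(x)}{\Phi(f'(x))^2}+O\big(n^{-4/3}M(nx)^2+n^{-1/3}\big).$$

The remainder tends to zero in $\mathbb L_p$ by Lemma 1. Length along $\Gamma$ is $n\,dx$, and $dx=(\cos\theta+\sin\theta)\,d\sigma$ on this arc. So Theorem 4 follows from (1) and (9). The constant is positive by Theorem 2(i).

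The regions around the extreme points contain only $O(\sqrt n)=o(n^{2/3})$ vertices, and so they do not affect the counts in Theorem 5. Since $\kappa^{1/3}dx=\chi^{1/3}d\sigma$, Theorem 2(ii) gives the stated asymptotics for the number of maximal DSS and for the number of greedy pieces.

Finally, each greedy piece except the last ceases to be a DSS when it is extended by one step. Any decomposition of $\Gamma$ into DSS must have a cut at an interior vertex of each extended piece. These sets of vertices are disjoint. Hence the greedy decomposition exceeds the minimum by at most one piece. □
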